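\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BVY}{\dot{B}^{\beta}_{q}(\gamma,\infty)}

\begin{document}

\title[Error bounds for the discrete ROF model]{Error Bounds for the Discrete ROF Model: A Proof by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez and Milman bounded the error of the piecewise constant discretization of the anisotropic Rudin--Osher--Fatemi model by a $K$-functional of the observed image. They deduced rates of convergence for images in Brezis--Van Schaftingen--Yung spaces. We give short, self-contained proofs of both results. All the variational estimates, for energies and for minimizers, come from one comparison of the discrete minimizer with the cell averages of the continuous one. No property of the solution operator is needed, and a direct estimate of cell oscillations replaces the interpolation theorem behind the second result. The $K$-functional bounds come with explicit constants.
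\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

How fast does a pixel discretization of the Rudin--Osher--Fatemi (ROF) model \cite{ROF} converge, in terms of the smoothness of the observed image? Dom\'inguez and Milman call this the \emph{inverse regularity problem}. Their main result on it is \cite[Theorem 1.1]{DM}, and \cite[Theorem 1.2]{DM} is its form in terms of function spaces. In this note we prove both theorems, in their full range, from first principles. The $\Gamma$-convergence theory and the optimality examples of \cite{DM} are separate results, which we neither use nor revisit.

We first state the two theorems and the inequality from which they follow. Section \ref{S2} contains two facts about cell averages, and Section \ref{S3} proves the first theorem. Section \ref{S4} is needed only for the second.

\subsection{Image processing: rates for the discrete model}

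All functions are real valued and defined on $\T^2=\R^2/\mathbb{Z}^2$. Write $\Delta_z u(x)=u(x+z)-u(x)$. For an image $f\in L^2$, the anisotropic ROF energy is
\[
E(u):=\frac12\|f-u\|_{L^2}^2+\TV(u),\qquad
\TV(u):=\sup_{t>0}\frac1t\sum_{j=1}^2\|\Delta_{te_j}u\|_{L^1}.
\]
Given $n\in\N$, let $\mathcal{S}_n$ be the grid of $n^2$ square cells of side $h=1/n$, and let $X_n$ be the space of functions that are constant on each cell. Denote by $u_S$ the mean of $u$ over $S$. The discrete energy on $X_n$ is
\[
E_n(v):=\frac12\|f-v\|_{L^2}^2+\TV_n(v),\qquad
\TV_n(v):=h\sum_{S\in\mathcal{S}_n}\sum_{j=1}^2|v_{S+he_j}-v_S|.
\]
Let $\bar u\in L^2$ and $\bar u_n\in X_n$ be the minimizers\footnote{They exist and are unique because $\TV$ and $\TV_n$ are convex and lower semicontinuous on $L^2$. Moreover $\TV(\bar u)\le E(0)<\infty$.} of $E$ and $E_n$, and put $\bar E=E(\bar u)$ and $\bar E_n=E_n(\bar u_n)$. The smoothness of $f$ is measured by\footnote{Throughout, $|\nabla g|:=|\partial_1g|+|\partial_2g|$. Using the Euclidean length changes $K$ by a factor of at most $\sqrt2$.}
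\[
K(t,f;L^2,\dot W^{1,p}):=\inf_{g\in L^2\cap\dot W^{1,p}}\big\{\|f-g\|_{L^2}+t\|\nabla g\|_{L^p}\big\}.
\]

\begin{theorem}\label{T1}
Let $f\in L^2$, $p\in[1,2]$ and $n\in\N$, and set $K_n:=K(n^{-2+\frac2p},f;L^2,\dot W^{1,p})$. Then
\begin{equation}\label{A}
\|\bar u-\bar u_n\|_{L^2}^2\le 2(\bar E_n-\bar E)\le K_n^2 .
\end{equation}
If $\bar u\in L^\infty$, then also
\begin{equation}\label{B}
\|\bar u-\bar u_n\|_{L^2}^2\le 2(\bar E_n-\bar E)\le 2n^{-1/2}K_n\big(\|\bar u\|_{L^\infty}\TV(\bar u)\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{A}, $|\bar E-\bar E_n|^{1/2}+\|\bar u-\bar u_n\|_{L^2}\le 2K_n$. Thus Theorem \ref{T1} contains both assertions of \cite[Theorem 1.1]{DM}, with $C=2$. The bound on the energies in \eqref{B} is additional.
\end{remark}

For $\beta\in(0,1)$, $q\in(1,\infty)$ and $\gamma\in\R$, the Brezis--Van Schaftingen--Yung space $\BVY$ (cf. \cite{BVY,DSSVSY}) is defined by the finiteness of
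\begin{equation}\label{defB}
\|f\|_{\BVY}^q:=\sup_{\lambda>0}\,\lambda^q\iint_{|\Delta_zf(x)|>\lambda|z|^{\beta+\gamma/q}}|z|^{\gamma-2}\,dx\,dz,
\end{equation}
where $(x,z)\in\T^2\times[-\frac12,\frac12)^2$. The next statement contains \cite[Theorem 1.2]{DM}, where \eqref{C} is stated for $\alpha\ge\frac12$ and \eqref{D} for $\alpha<\frac12$.

\begin{theorem}\label{T2}
Let $p\in(1,2)$ and $0<\alpha<2-\frac2p$, and define $\beta,q,\gamma$ by
\[
\alpha=\beta\Big(2-\frac2p\Big),\qquad \frac1q=\frac{1-\beta}{2}+\frac{\beta}{p},\qquad \frac1\gamma=\frac12-\frac1p .
\]
If $f\in\BVY$, then\footnote{The constants implied by $\lesssim$ and $\approx$ depend only on the exponents.} for every $n\in\N$
\begin{equation}\label{C}
\|\bar u-\bar u_n\|_{L^2}\lesssim n^{-\alpha}\|f\|_{\BVY}.
\end{equation}
If in addition $\bar u\in L^\infty$, then
\begin{equation}\label{D}
\|\bar u-\bar u_n\|_{L^2}\lesssim n^{-\frac{2\alpha+1}{4}}\|f\|_{\BVY}^{1/2}\big(\|\bar u\|_{L^\infty}\TV(\bar u)\big)^{1/4}.
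\end{equation}
In particular, these bounds hold for $f$ in the fractional Sobolev space $\dot W^{\beta,q}$.
\end{theorem}

\subsection{The key idea: an orthogonal competitor}

Let
\[
P_nu:=\sum_{S\in\mathcal{S}_n}u_S\mathbf{1}_S,\qquad Q_n:=I-P_n,
\]
so that $P_n$ is the orthogonal projection of $L^2$ onto $X_n$. We test the discrete problem with $P_n\bar u$. Averaging does not increase the total variation, and by orthogonality the change in the quadratic term can be computed exactly. This gives the following inequality.

\begin{proposition}\label{P}
For every $f\in L^2$ and $n\in\N$,
\begin{equation}\label{key}
\frac12\|\bar u-\bar u_n\|_{L^2}^2\le\bar E_n-\bar E\le\langle Q_nf,Q_n\bar u\rangle-\frac12\|Q_n\bar u\|_{L^2}^2 .
\end{equation}
\end{proposition}

Completing the square on the right leads to \eqref{A} and \eqref{C}. Dropping the negative term leads to \eqref{B} and \eqref{D}. After that, one only has to estimate how well a given function is approximated by its cell averages.

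\subsection{Historical context and references}

The proof in \cite[Section 9.2]{DM} works with the solution operator $T:f\mapsto\bar u$ and has three parts.
\begin{itemize}
\item The first estimate combines an energy comparison with the nonexpansiveness of $T$ and the inclusion $T(X_n)\subset X_n$ (cf. \cite{LMM,KSS}).
\item The second estimate starts afresh from the firm nonexpansiveness of $T$ and the identity $\bar u_n=TP_nf$ of \cite{KS}, which give $\|\bar u-\bar u_n\|_{L^2}^2\le\langle Q_nf,Q_n\bar u\rangle$. Then $Q_n\bar u$ is estimated through descriptions of $K$-functionals by moduli of smoothness.
\item Theorem \ref{T2} is deduced from a periodic analogue of the formula $(L^2,\dot W^{1,p})_{\beta,\infty}=\BVY$, which is proved on $\R^N$ in \cite{DSSVSY} by Fourier-analytic methods.
\end{itemize}
Here Proposition \ref{P} replaces the first two arguments, and Lemma \ref{L3} replaces the third. The operator $T$, moduli of smoothness and interpolation theorems play no role.

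The scheme behind Proposition \ref{P} is to use strong convexity and then test with a total variation diminishing approximation of $\bar u$. It comes from Bartels, Nochetto and Salgado \cite{BNS}, who treat continuous bilinear elements and bound the change in the quadratic term by an $L^1$--$L^\infty$ estimate. Kirisits and Setterqvist \cite{KS} obtain rates for piecewise constants and data in $L^r$, relying on $L^r$ bounds for $\bar u$. What we add to the scheme is the exact evaluation in \eqref{key}, with its negative term.

The lemmas of Section \ref{S2} are known, and we prove them for completeness. For Lemma \ref{L1}, cf. \cite{CDPX,KS}. Lemma \ref{L2} uses the product argument of Gagliardo \cite{G} and Nirenberg \cite{N}, summed over cells as in \cite{DM,KS}. The first step of Lemma \ref{L3} is an elementary counterpart of the embedding of $\BVY$ into a Besov--Lorentz space in \cite{DSSVSY}.

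\section{Cell averages}\label{S2}

\begin{lemma}\label{L1}
We have $\TV=\TV_n$ on $X_n$, and $\TV(P_nu)\le\TV(u)$ for all $u\in L^2$.
\end{lemma}

\begin{proof}
Let $v\in X_n$. For $0<t\le h$ we have $\|\Delta_{te_j}v\|_{L^1}=\frac th\|\Delta_{he_j}v\|_{L^1}$. For $t>h$ the same holds with $\le$, by splitting $t$ into equal steps of length at most $h$. Hence
\[
\TV(v)=\frac1h\sum_{j=1}^2\|\Delta_{he_j}v\|_{L^1}=\TV_n(v).
\]
Since $P_n$ commutes with $\Delta_{he_j}$ and is a contraction on $L^1$, the choice $v=P_nu$ gives $\TV(P_nu)\le h^{-1}\sum_j\|\Delta_{he_j}u\|_{L^1}\le\TV(u)$.
\end{proof}

\begin{lemma}\label{L2}
For $u\in L^2$ and $p\in[1,2]$,
\begin{equation}\label{app}
\|Q_nu\|_{L^2}\le K(h^{2-\frac2p},u;L^2,\dot W^{1,p}),\qquad \|Q_nu\|_{L^1}\le h\,\TV(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be smooth and let $S=I\times J$ be a cell. Put
\[
a(x_2)=\int_I|\partial_1g(t,x_2)|\,dt,\qquad b(x_1)=\int_J|\partial_2g(x_1,t)|\,dt .
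\]
Join $x,y\in S$ by a horizontal and a vertical segment, in either order, and average over $y$. This gives
\[
|g(x)-g_S|\le a(x_2)+\frac1h\int_Ib,\qquad |g(x)-g_S|\le b(x_1)+\frac1h\int_Ja .
\]
The first bound depends only on $x_2$ and the second only on $x_1$. Multiplying them and integrating over $S$, we get
\begin{equation}\label{cell}
\|g-g_S\|_{L^2(S)}\le\int_Ja+\int_Ib=\int_S|\nabla g|.
\end{equation}
By H\"older's inequality and $p\le2$, it follows that
\[
\|Q_ng\|_{L^2}\le h^{2-\frac2p}\Big(\sum_S\|\nabla g\|_{L^p(S)}^2\Big)^{1/2}\le h^{2-\frac2p}\|\nabla g\|_{L^p}.
\]
By \eqref{cell} and the Cauchy--Schwarz inequality on each cell,
\[
\|Q_ng\|_{L^1}\le h\|\nabla g\|_{L^1}\le h\,\TV(g).
\]
Mollifications converge in $L^2$ and increase neither $\|\nabla g\|_{L^p}$ nor $\TV(g)$. So the first bound extends to $g\in L^2\cap\dot W^{1,p}$, and $\|Q_ng\|_{L^1}\le h\,\TV(g)$ extends to $g\in L^2$. Finally, $\|Q_nu\|_{L^2}\le\|u-g\|_{L^2}+\|Q_ng\|_{L^2}$, and we take the infimum over $g$.
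\end{proof}

\section{Rates of convergence via $K$-functionals}\label{S3}

In this section $\|\cdot\|$ denotes the $L^2$ norm.

\subsection{Proof of Proposition \ref{P}}

By Lemma \ref{L1}, $E_n=E$ on $X_n$. Since $\TV$ is convex, for $t\in(0,1)$ we have
\[
\bar E\le E\big((1-t)\bar u+t\bar u_n\big)\le(1-t)\bar E+t\bar E_n-\frac{t(1-t)}2\|\bar u-\bar u_n\|^2 .
\]
Subtracting $\bar E$, dividing by $t$ and letting $t\to0$ gives the first inequality in \eqref{key}. For the second, Lemma \ref{L1} and $f-P_n\bar u=(f-\bar u)+Q_n\bar u$ yield
\[
\bar E_n\le E(P_n\bar u)\le\bar E+\langle f-\bar u,Q_n\bar u\rangle+\frac12\|Q_n\bar u\|^2 ,
\]
and $\langle f-\bar u,Q_n\bar u\rangle=\langle Q_nf,Q_n\bar u\rangle-\|Q_n\bar u\|^2$ by orthogonality. \qed

\subsection{Proof of Theorem \ref{T1}}

The right-hand side of \eqref{key} equals $\frac12\|Q_nf\|^2-\frac12\|Q_n(f-\bar u)\|^2$. Therefore
\begin{equation}\label{E}
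\|\bar u-\bar u_n\|^2\le2(\bar E_n-\bar E)\le\|Q_nf\|^2 .
\end{equation}
It is also at most $\|Q_nf\|\,\|Q_n\bar u\|$. If $\bar u\in L^\infty$, the second bound in \eqref{app} gives $\|Q_n\bar u\|^2=\langle\bar u,Q_n\bar u\rangle\le h\|\bar u\|_{L^\infty}\TV(\bar u)$, and so
\begin{equation}\label{F}
\|\bar u-\bar u_n\|^2\le2(\bar E_n-\bar E)\le2n^{-1/2}\|Q_nf\|\big(\|\bar u\|_{L^\infty}\TV(\bar u)\big)^{1/2}.
\end{equation}
Since $\|Q_nf\|\le K_n$ by \eqref{app}, these two estimates imply \eqref{A} and \eqref{B}. \qed

\begin{remark}
The negative term in \eqref{key} also gives the rate of \cite{KS} in the present setting, without any $L^r$ bound on $\bar u$. Let $f\in L^r$ with $2<r<\infty$, and let $r'=r/(r-1)$. By H\"older's inequality, \eqref{app} and Young's inequality,
\begin{align*}
\langle Q_nf,Q_n\bar u\rangle=\langle f,Q_n\bar u\rangle
&\le\|f\|_{L^r}\|Q_n\bar u\|_{L^1}^{1-\frac2r}\|Q_n\bar u\|^{\frac2r}\\
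&\le\|f\|_{L^r}^{r'}\big(h\,\TV(\bar u)\big)^{\frac{r-2}{r-1}}+\frac12\|Q_n\bar u\|^2 .
\end{align*}
The last term cancels in \eqref{key}, whence $\|\bar u-\bar u_n\|=\mathcal{O}\big(n^{-\frac{r-2}{2(r-1)}}\big)$.
\end{remark}

\section{Rates of convergence in Brezis--Van Schaftingen--Yung spaces}\label{S4}

In view of \eqref{E} and \eqref{F}, it suffices to bound $\|Q_nf\|_{L^2}$. This can be done directly from \eqref{defB}, and for every value of $\gamma$.

\begin{lemma}\label{L3}
Let $\beta\in(0,1)$, $q\in(1,2)$ and $\gamma\in\R$, and suppose that $\alpha:=1+\beta-\frac2q>0$. If $f\in L^1$ and $M:=\|f\|_{\BVY}<\infty$, then $f\in L^2$ and
\[
\|Q_nf\|_{L^2}\lesssim Mn^{-\alpha},\qquad n\in\N .
\]
\end{lemma}

\begin{proof}
Fix $m\in\N$ and put $\delta=1/m$.

\emph{Step 1: large differences are rare.} On an annulus $\rho/2<|z|\le\rho$, apply \eqref{defB} with $\lambda\approx t\rho^{-\beta-\gamma/q}$. It shows that the set of $(x,z)$ with $|\Delta_zf(x)|>t$ has Lebesgue measure
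\[
\lesssim\rho^{2-\gamma}(M/\lambda)^q\approx\rho^{2+\beta q}(M/t)^q .
\]
Two points of a cell of $\mathcal{S}_m$ are at distance at most $\sqrt2\,\delta$. Summing over $\rho=2^{-j}\sqrt2\,\delta$, $j\ge0$, we obtain for all $t>0$
\begin{equation}\label{weak}
\Big|\Big\{(x,y)\in\bigcup_{S\in\mathcal{S}_m}S\times S:\ |f(x)-f(y)|>t\Big\}\Big|\le\Big(\frac At\Big)^q,
\qquad A\approx M\delta^{\beta+\frac2q}.
\end{equation}

\emph{Step 2: the oscillations are square summable.} Number the cells $S_1,S_2,\dots$ of $\mathcal{S}_m$ so that
\[
a_k:=\delta^{-4}\iint_{S_k\times S_k}|f(x)-f(y)|\,dx\,dy
\]
is nonincreasing. The union of the first $k$ sets $S_i\times S_i$ has measure $k\delta^4$. Integrating $|f(x)-f(y)|$ over this union and using \eqref{weak}, we find
\[
k\delta^4a_k\le\int_0^\infty\min\big\{k\delta^4,(A/t)^q\big\}\,dt=\frac q{q-1}\,A\,(k\delta^4)^{1-\frac1q}.
\]
Thus $a_k\lesssim M\delta^{\beta-2/q}k^{-1/q}$. Since $q<2$, this gives $\delta^2\sum_ka_k^2\lesssim M^2\delta^{2\alpha}$.

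\emph{Step 3: telescoping.} If $S'$ is one of the four quarters of $S_k$, then $|f_{S'}-f_{S_k}|\le4a_k$. By Step 2,
\[
\|P_{2m}f-P_mf\|_{L^2}\le4\Big(\delta^2\sum_ka_k^2\Big)^{1/2}\lesssim Mm^{-\alpha}.
\]
Now sum over $m=2^jn$, $j\ge0$, and use that $P_{2^jn}f\to f$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The exponents satisfy $\beta\in(0,1)$, $p<q<2$ and
\[
1+\beta-\frac2q=\beta\Big(2-\frac2p\Big)=\alpha .
\]
Inserting Lemma \ref{L3} into \eqref{E} and \eqref{F} gives \eqref{C} and \eqref{D}. For the last assertion, Chebyshev's inequality bounds \eqref{defB} by
\[
\iint|\Delta_zf(x)|^q\,|z|^{-2-\beta q}\,dx\,dz=\|f\|_{\dot W^{\beta,q}}^q .\qedhere
\]
\end{proof}

\end{document}
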